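# A short proof of global well-posedness for the 3D compressible Navier–Stokes equations in the optimal Besov range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Song and Yang proved that the barotropic compressible Navier–Stokes equations in $\mathbb R^3$ are globally well-posed for small data in $\dot B^{3/p}_{p,1}\times\dot B^{3/p-1}_{p,1}$, $2\le p<6$, under an $L^q$-type condition on the low frequencies. We give a short proof of their theorem, for the same exponents and in the same norms. The main step is to compare the nonlinear flux $N(U)$ with the flux $N(U^\ell)$ of the low-frequency part of the solution. The latter obeys the ordinary product law in a single Besov scale, and the difference is controlled by Hölder's inequality.

## 1. Introduction

### 1.1. The theorem

We consider, on $\mathbb R^3$,
$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)-\mathcal Au+\nabla P(\rho)=0. \tag{1}
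$$
Here $P$ is smooth, $\mathcal A=\mu\Delta+(\mu+\lambda)\nabla\operatorname{div}$ with $\mu>0$, and we normalize $P'(1)=2\mu+\lambda=1$. Put $a=\rho-1$, $m=\rho u$ and $U=(a,u)$. Solutions are understood to have density bounded away from zero on compact time intervals. In terms of $U$ the system is
$$
\partial_ta+\operatorname{div}u=-\operatorname{div}(au),\qquad \partial_tu-\mathcal Au+\nabla a=g, \tag{2}
$$
$$
g=-u\cdot\nabla u-\frac{a}{1+a}\,\mathcal Au-\Big(\frac{P'(1+a)}{1+a}-1\Big)\nabla a .
$$

Fix a smooth radial function $\eta$ with $\eta=1$ for $|\xi|\le1$ and $\eta=0$ for $|\xi|\ge2$. Let $S_j=\eta(2^{-j}D)$ and $\Delta_j=S_{j+1}-S_j$. We write $B^\sigma_p$ for the homogeneous space $\dot B^\sigma_{p,1}(\mathbb R^3)$, whose elements are realized as $f=\sum_j\Delta_jf$, and we set
$$
\|f\|_{B_p^\sigma}=\sum_{j\in\mathbb Z}2^{j\sigma}\|\Delta_jf\|_{L^p},\qquad
\|f\|_{\tilde L^\theta B_p^\sigma}=\sum_{j\in\mathbb Z}2^{j\sigma}\|\Delta_jf\|_{L^\theta(0,T;L^p)} .
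$$
Time norms are taken over $(0,T)$ unless otherwise indicated. The $\tilde L^\theta B^\sigma_p$ norm dominates the $L^\theta B^\sigma_p$ norm, and they coincide for $\theta=1$.

Given an integer $J\ge0$, let $f^\ell=S_Jf$ and $f^h=f-f^\ell$. Throughout,
$$
s=3/p,\qquad \mathbb X_p=B_p^s\times B_p^{s-1}.
$$
The size of a solution is measured by $X_T=X_T^\ell+X_T^h$, where
$$
\begin{aligned}
X^\ell_T&=\|U^\ell\|_{\tilde L^\infty B_q^{3/q-1}\,\cap\,\tilde L^2B_q^{5/q-1}\,\cap\, L^1B_q^{5/q}},\\
X_T^h&=\|a^h\|_{\tilde L^\infty B_p^{s}\,\cap\, L^1B_p^{s}}+\|u^h\|_{\tilde L^\infty B_p^{s-1}\,\cap\, L^1B_p^{s+1}} .
\end{aligned}
$$
Thus $X_\infty$ is the norm of the space $X_{q,p}$ of [10]. The set of data is
$$
E_\delta=\big\{U_0\in\mathbb X_p:\ \|(a_0,m_0)^\ell\|_{B_q^{7/q-3}}+\|U_0\|_{\mathbb X_p}\le\delta\big\},\qquad m_0=(1+a_0)u_0 .
$$

**Theorem 1** (Guo–Song–Yang [10, Theorem 1.1]). *Assume*
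$$
2\le q\le p\le 2q,\qquad p<6,\qquad \frac2q+\frac3p>1. \tag{3}
$$
*For every sufficiently large $J$ there are $\delta_0,C>0$ such that the following holds for $0<\delta\le\delta_0$.*

1. *For every $U_0\in E_\delta$, system (2) has a unique global solution with $X_\infty<\infty$. It satisfies $X_\infty\le C\delta$.*
2. *We have $U^\ell\in C_b(\mathbb R_+;B_q^{3/q-1})$, $U^h\in C_b(\mathbb R_+;\mathbb X_p)$ and $(a,m)^\ell\in C(\mathbb R_+;B_q^{7/q-3})$, with*
$$\|(a,m)^\ell(t)\|_{B_q^{7/q-3}}\le C\delta\,(1+t)^{\frac12-\frac1q}.$$
3. *For every finite $T$, the map $U_0\mapsto U$ is continuous from $E_\delta$, with the topology of $\mathbb X_p$, to $C([0,T];\mathbb X_p)$.*

The statement in [10] also assumes $3/q-3/p\le1$, which follows from (3). It has an unspecified function $C(t)$ in place of the explicit bound in part 2.

### 1.2. Previous results

Danchin [6] proved global well-posedness in critical spaces for $p=q=2$. Charve and Danchin [2], Chen, Miao and Zhang [3], and Haspot [12] allowed $L^p$ high frequencies with $q=2$ and $p\le4$. Local well-posedness in $\mathbb X_p$ holds for $p<6$ [7, 8, 11] and fails for $p\ge6$ [4, 14].

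Guo, Song and Yang [10] reached the full range $p<6$ globally. Their proof uses the Peral–Miyachi theorem on wave multipliers and a nonlinear change of unknown. It then treats each nonlinear term by Bony's decomposition, with paraproduct, remainder and commutator estimates between the $L^p$ and $L^q$ scales.

More recently, Chen and Guo [5] obtained the optimal range of $p$ in dimensions two to four. They use local smoothing estimates for the wave equation and a coupled system for the low and high frequencies of $a$, $u$ and $m$. In dimension three they assume $q<9/2$ and smallness of $(a_0,m_0)^\ell$ in $B_q^{9/(2q)-2-\epsilon}$. This is a weaker assumption than that of Theorem 1 for $q>5/2$, and a stronger one for $q\le5/2$. Their low-frequency solution norms are also different, and their theorem does not contain Theorem 1.

### 1.3. What is new

The contribution of this paper is the proof. It has three simplifications.

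* **One estimate for the whole flux.** We keep the flux $N$ of the momentum equation as a function of $U=(a,u)$ and write
$$N(U)=N(U^\ell)+\big[N(U)-N(U^\ell)\big].$$
The first term involves only the $L^q$ scale. The second is bounded pointwise by $|U^h|(|U^\ell|+|U^h|)$, and $U^h$ is integrable in time, so Hölder's inequality suffices. This argument (Lemma 5), with the elementary Lemma 3, replaces Propositions 4.3 and 4.4 and the appendix of [10].
* **Local propagation in one line.** The finiteness of the low-frequency norms, which occupies most of Section 5 of [10], follows from $|N(U)|\le C|U|^2$.
* **An elementary linear estimate.** We derive it from the formula for the Fourier transform of a radial function in $\mathbb R^3$. Neither the Peral–Miyachi theorem nor local smoothing is used.

Several ideas are borrowed. Using the momentum in an $L^q$ framework at low frequencies, and factoring the linear flow into a wave and a heat part, are taken from [10] and go back to Hoff and Zumbrun [13]. The effective velocity is Haspot's [12].

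Chen and Guo [5] also recover $u^\ell$ as $m^\ell-(au)^\ell$, and in their norms they bound the flux by Hölder's inequality. In the norms of Theorem 1 such a bound does not close by itself: for $q=2$ they control $U^\ell$ in $L^2_tL^n_x$ only for $n=\infty$. Subtracting $N(U^\ell)$ removes this obstacle.

We use without proof only the general Besov estimates and the local theory listed in Section 2. The proof in [10] uses all of them as well.

## 2. Standard facts

Constants in $\lesssim$ may depend on $p,q,\mu,P,J$, but not on $T$ or $\delta$. Below, $n$ stands for $p$ or $q$.

**(S1) Bernstein's inequality and interpolation** [1, Chapter 2]. For $1\le n_1\le n_2\le\infty$,
$$\|\Delta_jf\|_{L^{n_2}}\lesssim2^{3j(1/n_1-1/n_2)}\|\Delta_jf\|_{L^{n_1}}.$$
Hence $B_q^{\sigma+3/q}\subset B_p^{\sigma+s}$ and $B_p^s\subset L^\infty$. A homogeneous Fourier multiplier of degree $k$, smooth away from $0$, acts on the $j$-th dyadic block with norm $O(2^{jk})$.

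For $\sigma\le\sigma'$, the definitions and the Cauchy–Schwarz inequality give
$$
\|f^\ell\|_{B_n^{\sigma'}}\lesssim\|f^\ell\|_{B_n^\sigma},\qquad
\|f^h\|_{B_n^{\sigma}}\le 2^{-(J-1)(\sigma'-\sigma)}\|f^h\|_{B_n^{\sigma'}},
$$
$$
\|f\|^2_{\tilde L^2B_n^{(\sigma+\sigma')/2}}\le\|f\|_{\tilde L^\infty B_n^\sigma}\|f\|_{L^1B_n^{\sigma'}} .
$$
The first two inequalities also hold with time norms, and the last also holds without tildes.

**(S2) Products and composition** [1, Chapter 2], [7]. If $\sigma_1,\sigma_2\le3/n$ and $\sigma_1+\sigma_2>0$, then
$$
\|f_1f_2\|_{B_n^{\sigma_1+\sigma_2-3/n}}\lesssim\|f_1\|_{B_n^{\sigma_1}}\|f_2\|_{B_n^{\sigma_2}} .
$$
If $\Phi$ is smooth on a compact interval $I$ containing $0$ and the range of $f$, then
$$\|\Phi(f)-\Phi(0)\|_{B_n^{3/n}}\le C_{\Phi,I}\|f\|_{B_n^{3/n}}.$$

**(S3) The Lamé system** [8, 9]. If $w\in C([0,T];B_p^{s-1})$ solves $\partial_tw-\mathcal Aw=f$, then
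$$
\|w\|_{\tilde L^\infty B_p^{s-1}\cap L^1B_p^{s+1}}\le C_{p,\mu}\big(\|w(0)\|_{B_p^{s-1}}+\|f\|_{L^1B_p^{s-1}}\big).
$$

**(S4) Damped transport** [1, Chapter 3], [9, Theorem 2.2]. Let $u\in L^2B_p^s$ with $\|u\|_{L^1B_p^{s+1}}\le1$. If $z\in C([0,T];B_p^s)$ solves $\partial_tz+u\cdot\nabla z+z=f$, then
$$
\|z\|_{\tilde L^\infty B_p^{s}\cap L^1B_p^{s}}\le C_p\big(\|z(0)\|_{B_p^{s}}+\|f\|_{L^1B_p^{s}}\big).
$$

**(S5) Local theory.** For $T<\infty$ let
$$Z_T=\{U\in C([0,T];\mathbb X_p):\ u\in L^1B_p^{s+1}\}.$$
There is $c_0>0$ with the following property. For each $U_0\in\mathbb X_p$ with $\|a_0\|_{B_p^s}\le c_0$ there are an open neighbourhood $\mathcal O\subset\mathbb X_p$ of $U_0$ and a time $T>0$ such that (2) has a unique solution in $Z_T$ for all data in $\mathcal O$. The solution map $\mathcal O\to Z_T$ is continuous.

This is the main theorem of [11], up to a dilation of $(t,x)$ that normalizes the viscosity. Existence and uniqueness are due to Danchin [7, 8]. The continuity statement is needed only for part 3 of Theorem 1.

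**The momentum equation.** Since $p<6$, we have $2s-1>0$. By (S2), multiplication by an element of $B_p^s$ is therefore bounded on both $B_p^s$ and $B_p^{s-1}$. Consequently
$$
\|au\|_{L^1B_p^s}+\|g\|_{L^1B_p^{s-1}}\le C\big(\|U\|^2_{L^2B_p^s}+\|a\|_{L^\infty B_p^s}\|u\|_{L^1B_p^{s+1}}\big), \tag{4}
$$
where $C$ depends on upper and lower bounds for $\rho$.

A solution in $Z_T$ thus has $u,m\in L^2B_p^s$, $\partial_ta\in L^2B_p^{s-1}$ and $\partial_tu\in L^1B_p^{s-1}$. This justifies the Leibniz rule for $\partial_t(\rho u)$, so the solution satisfies (1). Substituting $u=m-au$ in the viscous term gives
$$
\partial_ta+\operatorname{div}m=0,\qquad \partial_tm-\mathcal Am+\nabla a=-\mathcal AN_1(U)-\operatorname{div}N_2(U), \tag{5}
$$
where
$$
N_1(U)=au,\qquad N_2(U)=(1+a)\,u\otimes u+\big(P(1+a)-P(1)-a\big)\mathrm{Id}.
$$
By Taylor's formula, every entry of the flux $N=(N_1,N_2)$ is a sum of terms
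$$
\Phi(a)\,U_iU_k,\qquad \Phi\text{ smooth on }(-1,\infty), \tag{6}
$$
where $U_i,U_k$ are components of $U$.

## 3. The linear flow

Let $L(a,m)=(-\operatorname{div}m,\ \mathcal Am-\nabla a)$ and $\kappa=1-2/q$.

**Lemma 2.** *There is $c>0$ such that, for $j\le J$ and $t\ge0$,*
$$
\|e^{tL}\Delta_jV\|_{L^q}\lesssim G_j(t)\,\|\Delta_jV\|_{L^q},\qquad G_j(t)=e^{-c4^jt}(1+2^jt)^{\kappa}.
$$

*Proof.* Let $\phi$ be smooth and supported in $[\frac12,8]$, and let $\tau\in\mathbb R$. The convolution kernel of $e^{i\tau|D|}\phi(|D|)$ on $\mathbb R^3$ is
$$
\frac1{2\pi^2|x|}\int_0^\infty e^{i\tau y}\sin(y|x|)\,\phi(y)\,y\,dy .
$$
After three integrations by parts, it is bounded by $C\|\phi\|_{C^3}|x|^{-1}\big(1+\big||x|-|\tau|\big|\big)^{-3}$. Its $L^1$ norm is therefore at most $C(1+|\tau|)\|\phi\|_{C^3}$. Interpolating between the resulting $L^\infty$ bound and Plancherel's theorem, we get
$$
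\big\|e^{i\tau|D|}\phi(|D|)\big\|_{L^q\to L^q}\lesssim(1+|\tau|)^\kappa\|\phi\|_{C^3}. \tag{7}
$$
By scaling, the same bound holds with $2^{-j}D$ in place of $D$.

Set $b=|D|^{-1}\operatorname{div}m$ and $v=m+|D|^{-1}\nabla b$. This substitution and its inverse are uniformly bounded on dyadic blocks. It turns $\partial_t(a,m)=L(a,m)$ into
$$
\partial_tv=\mu\Delta v,\qquad \partial_t\binom ab=M(|D|)\binom ab,\qquad M(y)=y\begin{pmatrix}0&-1\\1&-y\end{pmatrix}.
$$
Fix $\chi\in C_c^\infty(\frac12,8)$ with $\chi=1$ on $[1,4]$. In the variable $y=2^{-j}|\xi|$, the symbols to be estimated are $\chi(y)e^{-\mu4^jty^2}$ and $\chi(y)e^{tM(2^jy)}$. The first has $C^3$ norm $O(e^{-c4^jt})$, so (7) applies with $\tau=0$. For the second there are two cases.

*The finitely many $j$ with $-3<j\le J$.* For $y\in[\frac12,8]$, the matrix $M(2^jy)$ has negative trace and positive determinant. By compactness, one contour in the open left half-plane encloses all the eigenvalues. Cauchy's formula $e^{tM}=\frac1{2\pi i}\oint e^{t\zeta}(\zeta-M)^{-1}d\zeta$ shows that the symbol has $C^3$ norm $O(e^{-c't})$ for some $c'>0$. Again (7) applies with $\tau=0$.

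*The case $j\le-3$.* Here $2^jy\le1$. For $0\le y\le1$, the matrix $M(y)/y$ has the distinct eigenvalues
$$
-\frac y2\pm i\sqrt{1-\frac{y^2}4}=\pm i-y\beta_\pm(y),\qquad \operatorname{Re}\beta_\pm=\frac12 .
$$
The functions $\beta_\pm$ and the spectral projections $\Pi_\pm$ are smooth on $[0,1]$. Hence
$$
\chi(y)e^{tM(2^jy)}=\sum_\pm e^{\pm i2^jty}\phi_\pm(y),\qquad \phi_\pm(y)=\chi(y)\,e^{-4^jty^2\beta_\pm(2^jy)}\,\Pi_\pm(2^jy),
$$
and $\|\phi_\pm\|_{C^3}\lesssim(1+4^jt)^3e^{-4^jt/8}$. Now apply (7) with $\tau=\pm2^jt$. ∎

For $j\le J$ we have $1+2^jt\lesssim2^{-j}(1+4^jt)$. Also, $2^jt=\sqrt t\,\sqrt{4^jt}$. These give, respectively,
$$
\|G_j\|_{L^\theta(0,\infty)}\lesssim2^{-j(\kappa+2/\theta)}\quad(1\le\theta\le\infty),\qquad G_j(t)\lesssim(1+t)^{\kappa/2}. \tag{8}
$$

## 4. Low frequencies

Put
$$
r=\max(p,3),\qquad W=B_p^{s-1}\cap B_p^s .
$$
Since $s-1\le 3/p-3/r\le s$, Bernstein's inequality gives $W\subset L^r\cap L^\infty$. By (3),
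$$
3\le r<6,\qquad \frac r2\le q<5,\qquad \frac2q+\frac3r>1. \tag{9}
$$

**Lemma 3.**

(a) *For $\sigma\in\{7/q-2,\ 3/q-1\}$ and $1\le\theta\le\infty$, we have $\|f^\ell\|_{\tilde L^\theta B_q^\sigma}\lesssim\|f^\ell\|_{L^\theta L^{r/2}}$. The same holds without the time variable.*

(b) *We have $\|(fz)^\ell\|_{L^{r/2}}\lesssim\|f\|_W\|z\|_{B_p^{s-1}}$.*

*Proof.* (a) Bernstein's inequality gives
$$2^{j\sigma}\|\Delta_jf^\ell\|_{L^q}\lesssim2^{j(\sigma+6/r-3/q)}\|f^\ell\|_{L^{r/2}}.$$
By (9), $\sigma+6/r-3/q>0$ for both values of $\sigma$. Take the time norm and sum over $j\le J$.

(b) Write $fz=\sum_kf\,\Delta_kz$ and $c_k=2^{k(s-1)}\|\Delta_kz\|_{L^p}$, so that $\|\Delta_kz\|_{L^r}\lesssim2^{k(1-3/r)}c_k$.

For $k\le J+2$, Hölder's inequality and $r\ge3$ bound the $k$-th term by $C\|f\|_{L^r}c_k$.

For $k>J+2$ we have $(S_{k-2}f\,\Delta_kz)^\ell=0$. So we may replace $f$ by $f-S_{k-2}f$, whose $L^r$ norm is at most $C2^{-3k/r}\|f\|_{B_p^s}$. The $k$-th term is then at most $C2^{k(1-6/r)}\|f\|_{B_p^s}c_k$. Since $r<6$, summing over $k$ proves (b). ∎

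In the rest of this section and in the next, $U\in Z_T$ is a solution with $U_0\in E_\delta$. Since $7/q-3\le3/q-1$, (S1) gives $\|a_0\|_W\lesssim\delta$. Set
$$
V=(a,m)^\ell,\qquad Q_T=\|N(U)^\ell\|_{L^1B_q^{7/q-2}}+\|a\|_{L^\infty W}\|u\|_{L^\infty B_p^{s-1}} .
$$

**Lemma 4.** *We have $Q_T<\infty$, $V\in C([0,T];B_q^{7/q-3})$ and $U^\ell\in C([0,T];B_q^{3/q-1})$. Moreover,*
$$
X_T^\ell+(1+T)^{-\kappa/2}\|V\|_{\tilde L^\infty B_q^{7/q-3}}\lesssim\delta+Q_T. \tag{10}
$$

*Proof.* Since $a_0\in W$ and $\partial_ta\in L^2B_p^{s-1}$, we have $a\in C([0,T];W)$. As $T$ is finite, it follows that $U\in L^2W\subset L^2L^r$. By (6), $|N(U)|\le C|U|^2$ with $C$ depending on the range of $a$. Thus $N(U)\in L^1L^{r/2}$, and $Q_T<\infty$ by Lemma 3(a).

By (5), $\partial_tV=LV+H$ with $\|H\|_{L^1B_q^{7/q-3}}\lesssim Q_T$. On each dyadic block, $L$ is bounded in every Lebesgue space. So Duhamel's formula applies and gives $\Delta_jV\in C([0,T];L^q)$. By Lemma 2 and Young's inequality in time,
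$$
\|\Delta_jV\|_{L^\theta L^q}\lesssim\|G_j\|_{L^\theta(0,T)}\big(\|\Delta_jV(0)\|_{L^q}+\|\Delta_jH\|_{L^1L^q}\big).
$$
Insert (8) and sum over $j\le J$. Since $7/q-3+\kappa=5/q-2$, we obtain
$$
\|V\|_{\tilde L^\theta B_q^{5/q-2+2/\theta}}+(1+T)^{-\kappa/2}\|V\|_{\tilde L^\infty B_q^{7/q-3}}\lesssim\delta+Q_T .
$$
Taking $\theta=1,2,\infty$ and using $5/q-2\le3/q-1$, we control $V$ in the three norms that define $X_T^\ell$. Also, $\sum_j\Delta_jV$ converges in $B_q^{7/q-3}$ uniformly on $[0,T]$. So $V$ is continuous with values in that space, and hence in $B_q^{3/q-1}$.

It remains to treat $V-U^\ell=(0,(au)^\ell)$. By Lemma 3(a) and (b), $(au)^\ell$ is continuous with values in $B_q^{3/q-1}$, and
$$
\|(au)^\ell\|_{\tilde L^\infty B_q^{3/q-1}}\lesssim Q_T .
$$
Since $au=N_1(U)$ and $7/q-2\le7/q-1\le5/q$, we also have
$$
\|(au)^\ell\|_{L^1B_q^{5/q}}\lesssim\|(au)^\ell\|_{L^1B_q^{7/q-1}}\lesssim Q_T .
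$$
The $\tilde L^2B_q^{5/q-1}$ bound follows by interpolation between $\tilde L^\infty B_q^{3/q-1}$ and $L^1B_q^{7/q-1}$. ∎

Let $Y_T\le X_T$ be the quantity obtained from $X_T$ by removing all tildes. By Lemma 4 and the definition of $Z_T$, it is finite and continuous in $T$. As $T\to0$, we have $Q_T\to\|a_0\|_W\|u_0\|_{B_p^{s-1}}\lesssim\delta^2$. So for $\delta\le1$, (10) gives
$$
Y_0:=\lim_{T\to0}Y_T\lesssim\delta. \tag{11}
$$
Since $q\le p$ and $5/q-1\le3/q$, (S1) yields
$$
\|(a,U^\ell)\|_{L^\infty W}+\|U^h\|_{L^1W\cap L^2W}+\|U\|_{L^2B_p^s}+\|u\|_{L^\infty B_p^{s-1}\cap L^1B_p^{s+1}}\lesssim Y_T. \tag{12}
$$
We can therefore choose $\varepsilon\in(0,1]$, depending on $J$, so that $Y_T\le\varepsilon$ implies
$$
|a|\le\tfrac12,\qquad |U^\ell|\le\tfrac12,\qquad \|u\|_{L^1B_p^{s+1}}\le1 .
$$

The next lemma is the main nonlinear estimate.

**Lemma 5.** *If $Y_T\le\varepsilon$, then $Q_T\lesssim Y_T^2$.*

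*Proof.* The second term of $Q_T$ is bounded by (12). For the first, write $N(U)=N(U^\ell)+[N(U)-N(U^\ell)]$.

Let $\sigma=5/q-1$. Then $0<\sigma\le3/q$ because $2\le q<5$, and $2\sigma-3/q=7/q-2$. By (6) and (S2) with $n=q$,
$$
\|N(U^\ell)\|_{L^1B_q^{7/q-2}}\lesssim\big(1+\|a^\ell\|_{L^\infty B_q^{3/q}}\big)\|U^\ell\|^2_{L^2B_q^\sigma}\lesssim Y_T^2 .
$$

Each term (6) contributes to the difference the amount
$$
\Phi(a)\big(U_i^hU_k+U_i^\ell U_k^h\big)+\big(\Phi(a)-\Phi(a^\ell)\big)U_i^\ell U_k^\ell .
$$
Hence $|N(U)-N(U^\ell)|\lesssim|U^h||U^\ell|+|U^h|^2$ pointwise. By Hölder's inequality and (12),
$$
\|N(U)-N(U^\ell)\|_{L^1L^{r/2}}\lesssim\|U^h\|_{L^1L^r}\|U^\ell\|_{L^\infty L^r}+\|U^h\|_{L^2L^r}^2\lesssim Y_T^2 .
$$
The operator $S_J$ is bounded on Lebesgue and Besov spaces, so Lemma 3(a) completes the proof. ∎

## 5. High frequencies

**Lemma 6.** *If $J$ is large enough, depending only on $p$ and $\mu$, and $Y_T\le\varepsilon$, then $X_T^h\lesssim\delta+Y_T^2$.*

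*Proof.* Following [12], let $w=u^h+\nabla(-\Delta)^{-1}a^h$. Then $\mathcal Aw=\mathcal Au^h-\nabla a^h$ and $\operatorname{div}w=\operatorname{div}u^h-a^h$. With the multiplier $\mathbb Q=-\nabla(-\Delta)^{-1}\operatorname{div}$ of degree zero, (2) gives
$$
\begin{aligned}
\partial_tw-\mathcal Aw&=\mathbb Qu^h+f_1, & f_1&=g^h+\mathbb Q(au)^h,\\
\partial_ta^h+u\cdot\nabla a^h+a^h&=-\operatorname{div}w+f_2,\qquad & f_2&=\operatorname{div}(au)^\ell-u\cdot\nabla a^\ell-a\operatorname{div}u .
\end{aligned}
$$
By (4), (12), (S2) and the bound $\|\nabla f^\ell\|_{B_p^s}\lesssim\|f\|_{B_p^s}$,
$$
\|f_1\|_{L^1B_p^{s-1}}+\|f_2\|_{L^1B_p^s}\lesssim Y_T^2 .
$$

Denote the norms on the left of (S3) and (S4) by $\|\cdot\|_{\rm par}$ and $\|\cdot\|_{\rm tr}$. Then (S3), (S4) and the definition of $w$ give, in turn,
$$
\begin{aligned}
\|w\|_{\rm par}&\le C_0\|u^h\|_{L^1B_p^{s-1}}+C(\delta+Y_T^2),\\
\|a^h\|_{\rm tr}&\le C_0\|w\|_{\rm par}+C(\delta+Y_T^2),\\
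\|u^h\|_{\rm par}&\le\|w\|_{\rm par}+C_0\|a^h\|_{\rm tr},
\end{aligned}
$$
where $C_0$ depends only on $p$ and $\mu$, and not on $J$. Combining these with (S1), we get
$$
X_T^h=\|a^h\|_{\rm tr}+\|u^h\|_{\rm par}\le C_14^{-J}\|u^h\|_{L^1B_p^{s+1}}+C(\delta+Y_T^2),
$$
again with $C_1$ independent of $J$. The right side is finite. If $C_14^{-J}\le\frac12$, its first term is absorbed by the left side. ∎

## 6. Proof of Theorem 1

Fix $J$ as in Lemma 6, and let $U_0\in E_\delta$ with $\delta\le\min(c_0,1)$. By (S5) there is a maximal solution on an interval $[0,T^*)$, which lies in $Z_T$ for every $T<T^*$.

**The uniform bound.** By (11) and Lemmas 4–6, there is a constant $K$ such that $Y_0\le K\delta$ and, for $T<T^*$,
$$
Y_T\le\varepsilon\quad\Longrightarrow\quad Y_T\le X_T\le K(\delta+Y_T^2).
$$
Take $\delta$ so small that $2K\delta\le\varepsilon$ and $4K^2\delta<1$. Then $Y_T\le2K\delta$ implies $Y_T\le X_T<2K\delta$. Since $Y_T$ is continuous,
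$$
X_T\le2K\delta\qquad\text{for all }T<T^*.
$$
By monotone convergence this also holds for $T=T^*$. Decreasing $\delta_0$ if necessary, (12) gives $\|a(t)\|_{B_p^s}\le c_0$ on $[0,T^*)$.

**Global existence.** We claim that any solution on a finite interval $[0,T)$ with $X_T<\infty$ and $\inf\rho>0$ extends to an element of $Z_T$. Indeed, (12) holds whenever $X_T<\infty$, so (2) and (4) give $\partial_tU\in L^1B_p^{s-1}$. Each $\Delta_jU$ therefore extends continuously to $[0,T]$ with values in $L^p$. The $\tilde L^\infty$ bounds in $X_T$ make $\sum_j\Delta_jU$ converge in $\mathbb X_p$ uniformly in time. This proves the claim.

If $T^*$ were finite, the claim and (S5), applied at time $T^*$, would extend the solution further. Hence $T^*=\infty$ and $X_\infty\le2K\delta$.

**Uniqueness.** By the claim, any other global solution with the same data and $X_\infty<\infty$ belongs to every $Z_T$. The set of times at which it agrees with $U$ is closed and contains $0$. By (S5), applied to the data $U(t)$, agreement at time $t$ implies agreement on an interval to the right of $t$. So the two solutions coincide, and part 1 is proved.

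**Time regularity.** The continuity statements in part 2 follow from Lemma 4 and $U\in Z_T$. The boundedness statements follow from $X_\infty\le2K\delta$. Lemma 5 gives $Q_T\lesssim\delta^2$ for all $T$. So (10) gives the growth bound, since $\kappa/2=1/2-1/q$.

**Continuous dependence.** Let $U_0^{(k)}\to U_0$ in $\mathbb X_p$, with all data in $E_\delta$, and fix $T<\infty$. The compact set $U([0,T])\subset\mathbb X_p$ is covered by finitely many of the neighbourhoods in (S5). Let $\tau>0$ be the smallest of their existence times.

If $t\le T$ and $U^{(k)}(t)\to U(t)$ in $\mathbb X_p$, then (S5) gives $U^{(k)}\to U$ in $C([t,t+\tau];\mathbb X_p)$. Applying this at $t=0,\tau,2\tau,\dots$ proves part 3 in finitely many steps. ∎
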